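\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\hyp}{\mathcal{HA}}
\newcommand{\hypc}{\mathcal{HAC}}
\newcommand{\hac}{\mathsf{HAC}}
\newcommand{\PP}{\operatorname{P\!P}}
\newcommand{\zero}{\hat{0}}
\newcommand{\rg}{\operatorname{rk}}
\newcommand{\stirling}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}
{\noindent\textbf{Proof.}}
{\hfill\rule{2mm}{2mm}\par\medskip}

\title{Hypertrees, cyclic orders \\ and an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chapoton proved that the characteristic polynomials of the hypertree
  posets count cyclic hypertrees. We deduce this from the definition of
  the M\"obius function by one involution, which attaches or detaches a
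  pendant edge. No description of the intervals of the poset is needed.
  We also shorten his comparison of pointed partitions with rooted
  forests.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}

\begin{abstract}
  D'apr\`es Chapoton, les polyn\^omes caract\'eristiques des posets
  d'hyperarbres comptent les hyperarbres cycliques. On d\'eduit ce fait
  de la d\'efinition de la fonction de M\"obius par une seule involution,
  qui attache ou d\'etache une ar\^ete pendante. Aucune description des
  intervalles n'est n\'ecessaire. On abr\`ege aussi sa comparaison entre
  partitions point\'ees et for\^ets enracin\'ees.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A hypertree, in the sense of Berge \cite{berge}, is a tree whose edges
may have more than two vertices. The hypertrees on a fixed set form a
poset, which McCammond and Meier \cite{mccammond} used to study the
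motion group of the trivial link. Chapoton \cite[Th.~4.1 and
Cor.~4.2]{chapoton} found that its characteristic polynomial counts
cyclic hypertrees. The purpose of this note is to prove his theorem by a
direct cancellation.

Chapoton's proof decomposes the upper sets of the poset as products,
derives functional equations for hypertrees and for cyclic hypertrees,
and matches them by a change of variables. Oger \cite{oger} obtained an
equivariant refinement by means of species of chains. The shortest
earlier route known to us combines four facts: the interval $[\zero,T]$
is a product of partition lattices, one for each vertex
\cite[Lemma~2.5]{mccammond}; the M\"obius function is multiplicative; the
lattice of partitions of $d$ elements has M\"obius number
$(-1)^{d-1}(d-1)!$ \cite{rota}; and the valences $d_v$ of $T$ satisfy
$\sum_v(d_v-1)=\rg(T)$. This route underlies the computation of M\"obius
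numbers in \cite{delcroix}.

The value of $\mu(\zero,T)$ is therefore known, and our contribution is
its proof, which uses none of the four facts. We pair off the cyclic
hypertrees below $T$, using only that $T$ has a pendant edge. When $T$ is
a star, the pairing is the cyclic form of the familiar split--merge
involution on ordered set partitions (see for instance \cite{benedetti}),
and it proves the third fact. The observation made here is that the same
move, performed at a single vertex, works for every hypertree. The whole
computation thus costs about as much as one of the four earlier
ingredients. The idea of cancelling by means of one fixed atom of an
interval goes back to Weisner's theorem, for which see \cite{rota}.

The first three sections contain the proof, with the involution in
Proposition~\ref{mobius}. The last section is independent. It concerns
the other theorem of \cite{chapoton}, a homotopy equivalence, and
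replaces the induction in its proof by an explicit contraction.

\section{The poset of hypertrees}

Let $I$ be a finite set of at least two \textbf{vertices}, and let $T$ be
a set of subsets of $I$, called \textbf{edges}, each with at least two
elements. The \textbf{incidence graph} of $T$ has a node for each vertex
and each edge, and a link between $v$ and $a$ whenever $v\in a$. One says
that $T$ is a \textbf{hypertree} if this graph is a tree. Two distinct
edges then share at most one vertex, since there is no cycle of length
four.

For hypertrees $S$ and $T$ on $I$, write $S\leq T$ if every edge of $T$
is contained in an edge of $S$.\footnote{This is the order of McCammond
  and Meier, as stated in \cite[\S4]{jensen}. It is phrased in
  \cite{chapoton} in terms of unions of edges of $T$, where it must be
  understood that every edge of $T$ is used. For example,
  $\{1245,23\}$ is not below $\{12,23,34,45\}$.}
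The minimum $\zero$ is the hypertree $\{I\}$. The \textbf{rank} of $T$ is
$\rg(T)=|T|-1$. We write $\hyp_n$ for this poset when $I=\{1,\dots,n\}$.

Every hypertree $T\neq\zero$ has a \textbf{pendant edge}, that is, an
edge $e$ with exactly one vertex $v$ lying in some other edge. Indeed,
root the incidence tree at any edge, take for $e$ an edge farthest from
the root, and for $v$ its parent.

\section{Cyclic hypertrees}

Following \cite{chapoton}, a \textbf{cyclic hypertree} is obtained from a
hypertree by choosing, for every vertex $v$, a cyclic order on the edges
through $v$. Let $\hypc_n$ be the set of cyclic hypertrees on
$\{1,\dots,n\}$, and let $c(T)$ be the number of those with underlying
hypertree $T$.

\subsection{Merging and splitting}

Suppose that, in a cyclic hypertree, the edge $a$ is immediately followed
at the vertex $v$ by an edge $b\neq a$. To \textbf{merge} them is to
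replace them by the one edge $a\cup b$. In the cyclic order at $v$, the
new edge takes the place of the consecutive pair $a,b$. Each of its other
vertices lies in exactly one of $a$ and $b$, and there it takes the place
of that edge.

Conversely, suppose that an edge is written as $a\cup b$, with
$a\cap b=\{v\}$ and $|a|,|b|\geq2$. To \textbf{split} it into $(a,b)$ is
to make the opposite replacements, so that $a$ comes just before $b$
at~$v$.

These operations are inverse to each other. They produce cyclic
hypertrees, because the incidence graph stays connected while it loses,
or gains, one node and one link.

\subsection{Generating series}

This subsection is needed only for the second half of
Theorem~\ref{main}. It recalls the decomposition at a root from
\cite[\S3]{chapoton}. Put
\begin{equation}
  \hac(x)=\sum_{n\geq2}\ \sum_{S\in\hypc_n}t^{\rg(S)}\frac{x^n}{n!},
\end{equation}
and let $\hac^{pa}(x)$ be the same sum over cyclic hypertrees with a
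marked vertex, the root, and a marked edge through it. Marking the edge
amounts to opening the cyclic order at the root into a total order. Call
these objects, together with the single vertex without edges,
\textbf{ordered hypertrees}. With weight $t$ for each edge, their series
is $Z=x+t\,\hac^{pa}(x)$.

A \textbf{branch} at a vertex $r$ consists of an edge $a\ni r$ and
everything beyond it, the vertex $r$ not being counted. Deleting $a$
opens the cyclic order at each vertex of $a\setminus\{r\}$, and leaves an
arbitrary nonempty set of ordered hypertrees. So the series of branches
is $t(\exp(Z)-1)$. An ordered hypertree is a root with a possibly empty
list of branches, and a cyclic hypertree with a marked vertex is a root
with a cycle of branches. Hence
\begin{equation}
  \label{series}
  Z=\frac{x}{1-t(\exp(Z)-1)},\qquad
  t\,\partial_x\hac=\ln\frac{1}{1-t(\exp(Z)-1)}.
\end{equation}

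\section{Computation of the characteristic polynomial}

The \textbf{M\"obius function} of $\hyp_n$ is determined by
$\mu(\zero,\zero)=1$ and by $\sum_{S\leq T}\mu(\zero,S)=0$ for
$T\neq\zero$. The \textbf{characteristic polynomial} $\chi_n$ and its
reversal $\tau_n$ are
\begin{align}
  \chi_n(s)&=\sum_{T\in\hyp_n}\mu(\zero,T)\,s^{n-2-\rg(T)},\\
  \label{tau}
  \tau_n(t)&=(-t)^{n-2}\chi_n(-1/t)
  =\sum_{T\in\hyp_n}\mu(\zero,T)\,(-t)^{\rg(T)}.
\end{align}

\begin{proposition}
  \label{mobius}
  For every hypertree $T$, one has $\mu(\zero,T)=(-1)^{\rg(T)}c(T)$.
\end{proposition}

\begin{proof}
  Since $c(\zero)=1$, it suffices to show that
  $\sum_{S\leq T}(-1)^{\rg(S)}c(S)=0$ for $T\neq\zero$. In other words,
  among the cyclic hypertrees whose underlying hypertree is $\leq T$, we
  must match those of even rank with those of odd rank.

  Fix a pendant edge $e$ of $T$, attached at $v$, and another edge $f$ of
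  $T$ through $v$. Given a cyclic hypertree $S\leq T$, let $a$ be its
  unique edge containing $e$.
  \begin{itemize}
  \item \emph{If $a=e$, merge $e$ with its successor at $v$.} This
    successor is not $e$ itself, since the edge of $S$ containing $f$ is
    a second edge through $v$. The result is $\leq S$, hence $\leq T$.
  \item \emph{If $a\neq e$, split $a$ into $(e,b)$, where
      $b=(a\setminus e)\cup\{v\}$.} The edges of $T$ other than $e$ avoid
    $e\setminus\{v\}$, so those contained in $a$ are contained in $b$.
    The result is therefore $\leq T$.
  \end{itemize}
  Each move leads to the other case, where it is undone. We have thus
  defined an involution which changes the rank by one.
\end{proof}

For example, let $T=\{01,02,03\}$, $e=01$ and $v=0$. There are six cyclic
hypertrees $S\leq T$. Listing their edges in cyclic order around $0$, the
pairs are
\begin{equation*}
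  (0123)\leftrightarrow(01,023),\quad
  (012,03)\leftrightarrow(01,02,03),\quad
  (013,02)\leftrightarrow(01,03,02).
\end{equation*}

\begin{theorem}[Chapoton]
  \label{main}
  For every $n\geq2$,
  \begin{equation}
    \label{count}
    \tau_n(t)=\sum_{S\in\hypc_n}t^{\rg(S)},
  \end{equation}
  so that the coefficients of $\chi_n$ alternate in sign. Moreover, the
  system
  \begin{equation}
    \label{system}
    A=-\frac1t\ln(B/z),\qquad B=z-tz(\exp(z)-1)
  \end{equation}
  has exactly one solution with $A,z\in B\,\mathbb{Q}[t][[B]]$, namely
  \begin{equation}
    A=\partial_B\hac(B)=\sum_{n\geq1}\tau_{n+1}\frac{B^n}{n!},\qquad
    z=B+t\,\hac^{pa}(B).
  \end{equation}
\end{theorem}

\begin{proof}
  Substituting Proposition~\ref{mobius} in (\ref{tau}) gives
  (\ref{count}), and hence the equality of the two expressions for $A$.
  The system (\ref{system}) is a rearrangement of (\ref{series}), with
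  $x=B$ and $Z=z$. Its solution is unique because
  $z-tz(\exp(z)-1)=z+O(z^2)$ is invertible under composition.
\end{proof}

One can also write down the coefficients. Let $\stirling{n}{k}$ be the
number of partitions of an $n$-element set into $k$ blocks. The next
formula could equally be derived from the count of hypertrees by valences
in \cite{delcroix}.

\begin{corollary}
  For every $n\geq1$,
  \begin{equation}
    \chi_{n+1}(s)=\sum_{k=1}^{n}(-1)^{k-1}\frac{(n+k-1)!}{n!}
    \stirling{n}{k}s^{n-k}.
  \end{equation}
\end{corollary}

\begin{proof}
  Put $g(z)=1/(1-t(\exp(z)-1))$, so that (\ref{series}) reads $Z=xg(Z)$
  and $t\,\partial_x\hac=\ln g(Z)$. Lagrange inversion
  \cite[\S5.4]{stanley} states that
  $n[x^n]H(Z)=[z^{n-1}]H'(z)g(z)^n$ for every series $H$. For $H=\ln g$
  one has $H'g^n=(g^n)'/n$, whence
  \begin{equation}
    \label{lagrange}
    t\,\tau_{n+1}=(n-1)!\,[z^n]\,g(z)^n.
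  \end{equation}
  Now expand $g^n=\sum_k\binom{n+k-1}{k}t^k(\exp(z)-1)^k$ and use
  $[z^n](\exp(z)-1)^k=\frac{k!}{n!}\stirling{n}{k}$.
\end{proof}

Thus $\chi_3=s-3$, $\chi_4=s^2-12s+20$ and $\chi_5=s^3-35s^2+180s-210$.

At $t=-1$ one has $g(z)=\exp(-z)$. So (\ref{lagrange}) also gives the
M\"obius number, due to McCammond and Meier \cite{mccammond}, of the
poset $\widehat{\hyp}_{n+1}$ in which a maximum has been adjoined:
\begin{equation}
  \mu(\widehat{\hyp}_{n+1})=-\tau_{n+1}(-1)=(-1)^n n^{n-1}.
\end{equation}

\section{Pointed partitions and rooted forests}

\subsection{The two posets}

A \textbf{pointed partition} of $I$ is a partition with one pointed
element in each block. In Vallette's poset $\PP_I$ \cite{vallette}, one
has $\nu\leq\pi$ when $\nu$ refines $\pi$ and every element pointed in
$\pi$ is pointed in $\nu$.

A \textbf{rooted forest} on $I$ is a set of arcs $j\to k$ with no
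directed cycle and with at most one arc leaving each vertex. Its roots
are the vertices which no arc leaves. Pitman's poset $F_I$ \cite{pitman}
consists of the rooted forests, ordered by inclusion. They are the faces
of a complex of directed trees in the sense of Kozlov \cite{kozlov}.

\subsection{Comparison}

Pointing each component of a forest at its root defines an
order-preserving map $\phi:F_I\to\PP_I$, and only the minimum is sent to
the minimum. Both posets are cones, so we remove their minima.

\begin{theorem}[{\cite[Th.~6.1]{chapoton}}]
  The map $\phi:F_I\setminus\{\zero\}\to\PP_I\setminus\{\zero\}$ is a
  homotopy equivalence.
\end{theorem}

As in \cite{chapoton}, we push each fibre onto a forest of corollas and
apply Quillen's lemma \cite[Prop.~1.6]{quillen}: an order-preserving map
$\phi:P\to Q$ is a homotopy equivalence if $\{p:\phi(p)\leq q\}$ is
contractible for every $q\in Q$. The difference is that the push is made
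in one step.

\medskip

\begin{proof}
  Fix $\pi\neq\zero$. Let $N\neq\emptyset$ be its set of unpointed
  elements, and let $r(j)$ be the pointed element in the block of $j$. A
  forest $F$ satisfies $\phi(F)\leq\pi$ exactly when each of its arcs
  starts in $N$ and stays within a block. These forests form a simplicial
  complex $\Delta$, whose barycentric subdivision is the order complex of
  the fibre. Call the arcs $j\to r(j)$, for $j\in N$, \textbf{direct}.
  They form a face $C$ of $\Delta$.

  A point of $\Delta$ is a system $w$ of nonnegative weights on arcs,
  with sum $1$, whose support is a face. For $j\in N$, let $m_j$ be the
  weight of the non-direct arc leaving $j$ in the support, or $0$ if
  there is none. For $0\leq u\leq1$, put
  \begin{align}
    w_u(j\to k)&=\max(w(j\to k)-u,\,0)\qquad\text{if }k\neq r(j),\\
    w_u(j\to r(j))&=w(j\to r(j))+\max(u-m_j,\,0).
  \end{align}
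  The support of $w_u$ is a face. Indeed, the direct arc from $j$ appears
  only after any other arc from $j$ has vanished, and it creates no cycle
  because no arc leaves $r(j)$.

  Non-direct arcs end in $N$ and the support of $w$ has no cycle, so
  $m_j=0$ for some $j\in N$. Hence $w_u\neq0$ for $u>0$, while $w_0=w$.
  Dividing $w_u$ by the sum of its weights gives a homotopy from the
  identity of $\Delta$ to a map into the simplex $C$. So $\Delta$ is
  contractible, and Quillen's lemma applies.
\end{proof}

\end{document}
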